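\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{cl}[thm]{Claim}

\newcommand{\M}{\mathcal{M}}
\newcommand{\vote}{\operatorname{vote}}

\begin{document}

\title{The Popular Dimension of Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study popular winning sets in the roommates problem when every agent must receive a partner. A set of matchings is a popular winning set if no single matching defeats it in a vote where each agent judges the set by its favourite member. The \emph{popular dimension} of a problem is the number of matchings that such a set needs in the worst case. Connor et al.\ proved that the dimension is $2$ for house allocation and at most $3$ for the roommates problem. To our knowledge, no matching problem with ranked preferences has been shown to need three.

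We prove that three are needed for perfect matchings in non-bipartite graphs. This holds for unweighted agents with ties and for weighted agents with strict preferences, on an explicit graph with $112$ vertices. In the weighted instance, every pair of perfect matchings is rejected by an absolute majority. We also prove that the dimension is exactly $3$ for the unweighted problem of housing all students in commonly ranked single rooms and in shared double rooms. For that problem, three suitable matchings can be found in polynomial time. We do not settle whether the dimension is $2$ or $3$ when agents may remain unmatched.
\end{abstract}

\section{Introduction}\label{sec:intro}

In matching under ordinal preferences, agents rank their possible partners and a planner selects a matching. Often the planner cannot leave anyone out. For instance, a university may have promised a bed to each of its students. We will compare three settings.
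\begin{enumerate}
\item \emph{The Roommates Problem.} Agents rank their neighbours in an arbitrary graph, and any matching may be chosen.
\item \emph{The Perfect Roommates Problem.} The input is the same, but only perfect matchings may be chosen.
\item \emph{The Hall Problem.} A residence hall has single rooms, which all students rank in the same order, and double rooms, which they like less. Only compatible students can share a double room. Every student must be housed and every single room must be filled.
\end{enumerate}
The third setting is a special case of the second.

We judge a solution by voting. Following G\"ardenfors~\cite{Gar75}, a matching is \emph{popular} if it loses no head-to-head vote. Such a matching often fails to exist. Connor et al.~\cite{CLN25} and Kavitha, Matuschke and Schmidt-Kraepelin~\cite{KMS26} therefore asked how many matchings it takes to be undefeated as a group. In every problem with strict or weak rankings where they determined the answer, it is at most two. We show that it is larger for perfect matchings in general graphs, and that the cause is parity.

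\subsection{The Popular Perfect Matching Model}

An instance consists of a graph $G=(V,E)$ whose vertices are the agents. Agent $i$ has a weight $w(i)\ge 0$ and a weak order $\succeq_i$ on its neighbours. The instance is \emph{unweighted} if all weights equal $1$, and \emph{strict} if no order has a tie. In the roommates problem every matching is \emph{feasible}, and being unmatched is the worst outcome for an agent. In the perfect roommates problem we assume that $G$ has a perfect matching, and only perfect matchings are feasible. They are then also the maximum matchings of $G$.

A \emph{hall instance} is a perfect roommates instance of the following form.
\begin{itemize}
\item The agents are a set $S$ of \emph{students} and a set of \emph{hosts} $h_1,\dots,h_m$. The hosts represent the single rooms.
\item Every host is adjacent to every student, and no two hosts are adjacent. The graph on $S$ is arbitrary.
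\item Every student ranks $h_1\succ h_2\succ\dots\succ h_m$, followed by a single tie containing its neighbours in $S$.
\item Every host is indifferent between all students.
\end{itemize}

Restricting the vote to maximum or perfect matchings is well established in bipartite graphs. For unweighted agents with strict preferences, Kavitha~\cite{Kav14} proved that some maximum matching is popular among all maximum matchings. With one-sided preferences this fails, and Kavitha et al.~\cite{KKM22} gave a polynomial time algorithm that decides whether a popular perfect matching exists.

\subsection{The Popular Dimension and Our Results}

Let $\M$ be a non-empty set of feasible matchings and let $N$ be a feasible matching. Agent $i$ compares its partner in $N$ with the best of its partners in $\M$. We set $\vote_i(N,\M)$ to be $+1$, $0$ or $-1$ according as the former is better, equally good or worse. We say that $N$ \emph{defeats} $\M$ if
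\[
\sum_{i\in V} w(i)\,\vote_i(N,\M)>0 .
\]
As in~\cite{CLN25}, $\M$ is a \emph{popular winning set} if no feasible matching defeats it. The \emph{popular dimension} of an instance is the least size of a popular winning set. The popular dimension of a problem is the largest such value over its instances.

Table~\ref{tab:results} lists our results next to the bounds of Connor et al. In Section~\ref{sec:perfect} we prove that the popular dimension of the perfect roommates problem is at least $3$ once weights or ties are permitted. In Section~\ref{sec:hall} we prove that the popular dimension of the unweighted hall problem is exactly $3$.

\begin{table}[ht]
\centering
\caption{The popular dimension with and without the requirement that everyone is matched.}
\label{tab:results}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Case} & \textbf{Roommates}~\cite{CLN25} & \textbf{Perfect Roommates} & \textbf{Hall}\\
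\midrule
Unweighted, strict & $2$ & not treated here & not applicable\\
Weighted, strict & $2$ or $3$ & $\ge 3$ (Thm.~\ref{thm:lower}) & not applicable\\
Unweighted, ties & $2$ or $3$ & $\ge 3$ (Thm.~\ref{thm:lower}) & exactly $3$ (Thm.~\ref{thm:hall})\\
Weighted, ties & $2$ or $3$ & $\ge 3$ (Thm.~\ref{thm:lower}) & $\ge 3$ (Obs.~\ref{obs:hall-lower})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Discussion}\label{sec:disc}

The work closest to ours is~\cite{CLN25,KMS26}. Both papers show that two matchings suffice for house allocation with ties. The second proves this under a matroid constraint on the allocated objects as well. It obtains larger dimensions for partial orders, which we do not allow, and it proposes the maximum-cardinality regime as a direction for further work. Our lower bound shows that the answer in that regime is not $2$ for general graphs. The upper bound of $3$ in~\cite{CLN25} does not apply to perfect matchings, since the matchings it builds need not extend to perfect ones.

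The lower bound also holds for a weaker solution concept. A set $\M$ is a \emph{Condorcet winning set}~\cite{ELS15} if there is no feasible $N$ for which the agents with $\vote_i(N,\M)=+1$ hold more than half of the total weight. Every popular winning set is a Condorcet winning set. Song, Nguyen and Lin~\cite{SNL26}, improving on Charikar et al.~\cite{CLR25}, proved that every election with strict rankings has a Condorcet winning set of size at most $5$. Their theorem applies to the perfect roommates problem with integer weights: break each agent's ties between matchings arbitrarily, and replicate agent $i$ as a voter $w(i)$ times. Theorem~\ref{thm:lower} shows that size $3$ can be necessary.

Two of our ingredients are standard. Agents with identical rankings can almost all be moved one place up the list. This is the usual reason that popular matchings fail to exist in house allocation; see Abraham et al.~\cite{AIK07}. Claim~\ref{cl:halve} is the classical argument that two permutations have bounded discrepancy; see Spencer~\cite{Spe94}. What we add is a parity constraint that forces any two perfect matchings to waste capacity, and a balancing argument showing that a third matching makes up for the waste.

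These results fall short of the two main questions in the area. We determine neither the popular dimension of the roommates problem of~\cite{CLN25} nor the worst-case size of a Condorcet winning set in general elections. Observation~\ref{obs:plain} explains why our construction does not answer the first question.

\section{The Perfect Roommates Problem}\label{sec:perfect}

We describe a family of instances in Section~\ref{sec:instances} and analyse it in Section~\ref{sec:lower}.

\subsection{The Instances}\label{sec:instances}

Fix an integer $n\ge1$ and let $m=10n$. The graph $G_n$ has $18n$ students, who form $6n$ disjoint triangles. It also has $m$ hosts $h_1,\dots,h_m$, each adjacent to every student. There are no other edges. Every student ranks
\[
h_1\succ h_2\succ\dots\succ h_m
\]
above the other two students in its triangle. We leave the remaining preferences, and the weights, unspecified for now.

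A student is \emph{hosted} in a matching if its partner is a host. A perfect matching hosts exactly $m$ students, and it hosts one or three students from each triangle. Conversely, take any set of $m$ students that contains one or three students from each triangle. Every bijection between this set and the hosts extends to a perfect matching, by pairing the two remaining students in each triangle that has them. In particular, $G_n$ has a perfect matching.

Two perfect matchings provide $20n$ places with hosts for only $18n$ students. Even so, they cannot host everyone.

\begin{cl}\label{cl:parity}
For any perfect matchings $M_1,M_2$ of $G_n$, at least $2n$ triangles contain a student who is hosted in neither.
\end{cl}

\begin{proof}
Suppose a perfect matching hosts all three students in exactly $x$ triangles. Then $6n+2x=10n$, so $x=2n$. Hence there are at least $6n-2n-2n=2n$ triangles in which each of $M_1$ and $M_2$ hosts only one student. Each of these contains a student hosted in neither matching.
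\end{proof}

\subsection{A Lower Bound on the Popular Dimension}\label{sec:lower}

Given $M_1$ and $M_2$, we look for a perfect matching in which almost every hosted student is better off. Two students may already hold each host. So, among the students who hold one of the first $t$ hosts, we can afford to select only about half. The selection must also contain an odd number of students from each triangle. The next claim lets us meet both requirements.

\begin{cl}\label{cl:halve}
Let $T$ be a finite set of even size with two linear orders. There is a subset $T'$ of size $|T|/2$ such that, for every $p$, at most $(p+1)/2$ of the first $p$ elements of either order lie in $T'$.
\end{cl}

\begin{proof}
In each order, pair the first element with the second, the third with the fourth, and so on. This gives two perfect matchings on $T$, and their union is a bipartite graph. Let $T'$ be one side of a bipartition. It contains exactly one element of every pair, which gives both properties.
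\end{proof}

For the rest of this subsection, fix perfect matchings $M_1,M_2$ of $G_n$, not necessarily distinct. For a student $s$, let $\rho(s)$ be the least $j$ such that $s$ is matched to $h_j$ in $M_1$ or $M_2$. Set $\rho(s)=\infty$ if there is no such $j$. For $1\le t\le m$, let
\[
P_t=\{s:\rho(s)\le t\}.
\]
Each host has at most two partners in $M_1\cup M_2$, so $|P_t|\le 2t$.

\begin{cl}\label{cl:select}
There is a set $A$ of $m$ students that contains one or three students from each triangle and satisfies $|A\cap P_t|\le t+2$ for all $1\le t\le m$.
\end{cl}

\begin{proof}
In each triangle, sort the students by non-decreasing $\rho$ and call them the \emph{first}, \emph{second} and \emph{third} student. By Claim~\ref{cl:parity}, we can choose a set $D$ of exactly $2n$ triangles whose third student has $\rho=\infty$. Let $F$ be the set of the other $4n$ triangles.

We order the triangles in two ways: by the value of $\rho$ at the first student, and by its value at the second student. Ties are broken arbitrarily. Applying Claim~\ref{cl:halve} to $D$ gives a subset $D'$ of size $n$. Applying it to $F$, and then again to the resulting subset, gives a subset $F'$ of size $n$. Among the first $p$ triangles of $F$ in either order, the number that lie in $F'$ is at most
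\[
\frac{(p+1)/2+1}{2}=\frac{p+3}{4}.
\]
Let $A$ consist of all three students from each triangle in $D'\cup F'$, and the third student from every other triangle. Then $|A|=3\cdot 2n+4n=m$.

Now fix $t$. For $r\in\{1,2,3\}$, let $d_r$ and $f_r$ count the triangles of $D$ and of $F$, respectively, whose $r$-th student lies in $P_t$. We have $d_3=0$ and $f_1\ge f_2\ge f_3$. For $r\in\{1,2\}$, the triangles being counted form an initial segment of the $r$-th order on $D$ or on $F$. Therefore
\[
|A\cap P_t|\le \frac{d_1+1}{2}+\frac{d_2+1}{2}+\frac{f_1+3}{4}+\frac{f_2+3}{4}+f_3 .
\]
Using $f_3/2\le (f_1+f_2)/4$, we obtain
\[
|A\cap P_t|\le\frac{d_1+d_2+f_1+f_2+f_3}{2}+\frac52=\frac{|P_t|}{2}+\frac52\le t+\frac52 .
\]
The claim follows because the left side is an integer.
\end{proof}

\begin{thm}\label{thm:gain}
For any perfect matchings $M_1,M_2$ of $G_n$, there is a perfect matching $N$ that at least $10n-3$ of the $18n$ students strictly prefer to both $M_1$ and $M_2$.
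\end{thm}

\begin{proof}
Take the set $A$ from Claim~\ref{cl:select}, and list it as $s_1,\dots,s_m$ in non-decreasing order of $\rho$. If $\rho(s_i)=t$ is finite, then $s_1,\dots,s_i$ all lie in $A\cap P_t$, so $i\le t+2$. Thus $\rho(s_i)\ge i-2$ for every $i$.

Match $s_i$ to $h_{i-3}$ for $4\le i\le m$, and match $s_1,s_2,s_3$ to the last three hosts. Since $A$ contains one or three students from each triangle, this extends to a perfect matching $N$. For each $i\ge4$ we have $i-3<\rho(s_i)$. So $s_i$ strictly prefers its partner in $N$ to its partners in both $M_1$ and $M_2$.
\end{proof}

As $n$ grows, the fraction of students guaranteed to prefer $N$ tends to $5/9$. The value $n=4$ is already enough for our main result.

\begin{thm}\label{thm:lower}
The popular dimension of the perfect roommates problem is at least $3$ in each of the following cases:
\begin{enumerate}
\item[(i)] unweighted agents with ties;
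\item[(ii)] agents with positive integer weights and strict preferences.
\end{enumerate}
In case (ii) there is an instance with no Condorcet winning set of size at most $2$. Both cases are realised on the graph $G_4$, which has $112$ vertices.
\end{thm}

\begin{proof}
The graph $G_4$ has $72$ students and $40$ hosts. Let $\M$ consist of one or two perfect matchings. By Theorem~\ref{thm:gain}, some perfect matching $N$ is strictly preferred to $\M$ by at least $37$ students.

For (i), let each host be indifferent between all students, and let each student be indifferent between the other two students in its triangle. The hosts abstain, and at most $35$ students vote against $N$. Hence $N$ defeats $\M$.

For (ii), complete the preferences to strict orders in any way. Give each student weight $40$ and each host weight $1$. The total weight is $72\cdot40+40=2920$. The students who strictly prefer $N$ have weight at least $37\cdot 40=1480$, which exceeds $2920/2$. So $\M$ is not a Condorcet winning set, and therefore not a popular winning set.
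\end{proof}

The requirement that the two matchings be perfect is essential to this argument.

\begin{obs}\label{obs:plain}
If all matchings are feasible, then the unweighted instance on $G_n$ with the preferences of case (i) has a popular winning set of size $2$.
\end{obs}

\begin{proof}
Split the students into sets $S_1$ and $S_2$ of size $9n$. Let $M_c$ match $S_c$ to $h_1,\dots,h_{9n}$ for $c=1,2$. In $M_1$, also match the last $n$ hosts to students of $S_2$. Every host is matched in $M_1$, so no host votes for a challenger $N$. A student who does not vote against $N$ must be matched in $N$ to one of $h_1,\dots,h_{9n}$. Hence at least $9n$ of the $18n$ students vote against $N$, and $N$ does not defeat $\{M_1,M_2\}$.
\end{proof}

\section{The Hall Problem}\label{sec:hall}

We now determine the popular dimension of the unweighted hall problem.

\subsection{A Lower Bound on the Popular Dimension}

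The instance in case (i) of Theorem~\ref{thm:lower} is a hall instance, which gives the following.

\begin{obs}\label{obs:hall-lower}
The popular dimension of the hall problem is at least $3$, even for unweighted agents.
\end{obs}

\subsection{An Upper Bound on the Popular Dimension}

Fix an unweighted hall instance with $m$ hosts. The hosts always abstain, so only the votes of the students matter. If $m=0$, every student abstains too. If $m=1$, a challenger to a perfect matching gains at most one vote, and when it does, it also loses one. In both cases every perfect matching is popular, so we assume that $m\ge2$.

Call a set $X\subseteq S$ \emph{admissible} if it is the set of hosted students in some perfect matching. Any bijection between an admissible set and the hosts extends to a perfect matching. A \emph{configuration} consists of three admissible sets $X_1,X_2,X_3$ together with pairwise disjoint subsets $Y_c\subseteq X_c$. We call $\ell_c=|Y_c|$ the \emph{loads}, and we always choose the indices so that
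\[
\ell_1\ge\ell_2\ge\ell_3 .
\]
We write $Y=Y_1\cup Y_2\cup Y_3$.

A configuration yields three perfect matchings $M_1,M_2,M_3$. The matching $M_c$ assigns the students of $Y_c$ to $h_1,\dots,h_{\ell_c}$ in an arbitrary order. It assigns the students of $X_c\setminus Y_c$ to the remaining hosts, and pairs up the students outside $X_c$.

Algorithm~\ref{alg:hall} tries to make the loads large and even. Whenever some perfect matching defeats the current triple, its hosted set replaces $X_3$. The new set takes over the students it hosts who lie outside $Y$, along with some students from the tail of $Y_1$.

\begin{algorithm}[ht]
\caption{A popular winning set of size at most $3$ for the unweighted hall problem}
\label{alg:hall}
Find an admissible set $X$ and distinct students $s,s'\in X$\;
Set $X_1=X_2=X_3=X$, $Y_1=\{s\}$, $Y_2=\{s'\}$ and $Y_3=\emptyset$\;
Build $\M=\{M_1,M_2,M_3\}$ from the configuration\;
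\While{some perfect matching $N$ defeats $\M$}{
  Let $X$ be the set of students hosted in $N$, and let $U=X\setminus Y$\;
  Let $Z$ be the set of students in $X\cap Y_1$ whose partner in $M_1$ is some $h_j$ with $j>\ell_2$\;
  Let $Z'$ be $Z$ with one student removed, or $\emptyset$ if $Z=\emptyset$\;
  Set $X_3\leftarrow X$, $Y_3\leftarrow U\cup Z'$ and $Y_1\leftarrow Y_1\setminus Z'$\;
  Reindex so that $\ell_1\ge\ell_2\ge\ell_3$, and rebuild $\M$\;
}
Output $\M$\;
\end{algorithm}

Each update produces a configuration. Indeed, $U\cup Z'\subseteq X$, the set $U$ is disjoint from the old $Y$, and $Z'$ is removed from $Y_1$. The first claim shows that a successful challenger supplies enough students to raise the smallest load.

\begin{cl}\label{cl:enough}
Suppose that $\ell_2\ge1$ and that $N$ defeats $\M$. Then $|U|+|Z|\ge\ell_3+2$.
\end{cl}

\begin{proof}
For $s\in Y_c$, let $\rho(s)$ be the index of the host of $s$ in $M_c$. The best partner of $s$ in $\M$ is at least as good as $h_{\rho(s)}$. We bound the total vote for $N$ separately in three groups of students.

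First consider the students outside $Y$. Such a student can vote for $N$ only if it is hosted in $N$, since all its student neighbours are tied in last place. This group contributes at most $|U|$.

Next consider the students of $Y$ with $\rho(s)>\ell_2$. There are $\ell_1-\ell_2$ of them, and all lie in $Y_1$. Those hosted in $N$ form the set $Z$, and the others vote against $N$. This group contributes at most $|Z|$.

Finally consider the students of $Y$ with $\rho(s)\le\ell_2$. There are $2\ell_2+\ell_3$ of them. Each one who votes for $N$ is matched in $N$ to one of $h_1,\dots,h_{\ell_2-1}$, so at most $\ell_2-1$ do so. Each one who does not vote against $N$ is matched in $N$ to one of $h_1,\dots,h_{\ell_2}$, so at least $\ell_2+\ell_3$ vote against $N$. This group contributes at most
\[
(\ell_2-1)-(\ell_2+\ell_3)=-\ell_3-1 .
\]

Since $N$ defeats $\M$, the total vote is at least $1$. Hence $1\le|U|+|Z|-\ell_3-1$, as required.
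\end{proof}

The second claim shows that the algorithm makes progress.

\begin{cl}\label{cl:progress}
If $\ell_2\ge1$ at the start of an iteration, then that iteration increases the vector $(\ell_3,\ell_2,\ell_1)$ lexicographically.
\end{cl}

\begin{proof}
Let $\ell_1',\ell_2',\ell_3'$ be the sizes of $Y_1,Y_2,Y_3$ after the update and before reindexing. Then $\ell_2'=\ell_2$. By Claim~\ref{cl:enough},
\[
\ell_3'=|U|+|Z'|\ge|U|+|Z|-1\ge\ell_3+1 .
\]

If $Z=\emptyset$, then $\ell_1'=\ell_1$. One load has increased and the others are unchanged, so the sorted vector increases.

If $Z\ne\emptyset$, then $|Z'|=|Z|-1\le\ell_1-\ell_2-1$, and so $\ell_1'\ge\ell_2+1$. When $\ell_2>\ell_3$, all three new loads exceed $\ell_3$, and the smallest load increases. When $\ell_2=\ell_3$, the smallest load is unchanged. The other two new loads then both exceed $\ell_2$, so the second smallest load increases.
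\end{proof}

\begin{thm}\label{thm:hall}
Every unweighted hall instance has a popular winning set of size at most $3$, and one can be found in polynomial time. The popular dimension of the unweighted hall problem is exactly $3$.
\end{thm}

\begin{proof}
We may assume that $m\ge2$. Initially $(\ell_3,\ell_2,\ell_1)=(0,1,1)$. Every sorted vector that is lexicographically larger also has $\ell_2\ge1$. By induction, Claim~\ref{cl:progress} applies to every iteration. The loads lie between $0$ and $m$, so the algorithm stops after at most $(m+1)^3$ iterations. By the loop condition, its output is a popular winning set.

To test the loop condition, note that the vote of an agent depends only on $\M$ and on that agent's partner in $N$. Give each edge the sum of the votes that its two endpoints would cast if $N$ contained it. A perfect matching defeats $\M$ exactly when its total weight is positive. A perfect matching of maximum weight can be found in polynomial time~\cite{Edm65}, and so can the perfect matchings needed to build $\M$.

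Observation~\ref{obs:hall-lower} gives the matching lower bound.
\end{proof}

The existence part of this proof never uses the graph on the students. It therefore holds for any non-empty family of admissible sets of size $m$. That is, suppose $m$ commonly ranked houses are to be allocated among unweighted agents, under an arbitrary constraint on which $m$ agents receive them. Then three allocations always suffice.

\section{Conclusion}

When every agent must be matched, two matchings do not suffice in the roommates problem with weights or ties. The obstruction is already present in a disjoint union of triangles joined to a set of commonly ranked hosts. For unweighted hall instances, which include this example, three is the exact answer.

We do not know whether three perfect matchings suffice for the perfect roommates problem in general, or whether two suffice for unweighted agents with strict preferences. We also leave open the question of Connor et al.~\cite{CLN25} for the roommates problem in which agents may remain unmatched. A lower bound of $3$ for that problem would need a different construction, because ours depends on both matchings being forced to host an odd number of students from every triangle.

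\begin{thebibliography}{99}

\bibitem{AIK07}
D.~Abraham, R.~Irving, T.~Kavitha and K.~Mehlhorn.
Popular matchings.
\emph{SIAM Journal on Computing}, 37(4):1030--1045, 2007.

\bibitem{CLR25}
M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta and K.~Wang.
Six candidates suffice to win a voter majority.
In \emph{Proceedings of STOC}, 2025. arXiv:2411.03390.

\bibitem{CLN25}
F.~Connor, L.-R.~Langevin, N.~Ndiaye, A.~Totschnig, R.~Vasishta and A.~Vetta.
The popular dimension of matchings.
arXiv:2509.25150, 2025.

\bibitem{Edm65}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
\emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem{ELS15}
E.~Elkind, J.~Lang and A.~Saffidine.
Condorcet winning sets.
\emph{Social Choice and Welfare}, 44(3):493--517, 2015.

\bibitem{Gar75}
P.~G\"ardenfors.
Match making: assignments based on bilateral preferences.
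\emph{Behavioral Science}, 20(3):166--173, 1975.

\bibitem{Kav14}
T.~Kavitha.
A size-popularity tradeoff in the stable marriage problem.
\emph{SIAM Journal on Computing}, 43(1):52--71, 2014.

\bibitem{KKM22}
T.~Kavitha, T.~Kir\'aly, J.~Matuschke, I.~Schlotter and U.~Schmidt-Kraepelin.
The popular assignment problem: when cardinality is more important than popularity.
In \emph{Proceedings of SODA}, 2022.

\bibitem{KMS26}
T.~Kavitha, J.~Matuschke and U.~Schmidt-Kraepelin.
Condorcet dimension and Pareto optimality for matchings and beyond.
arXiv:2602.16289, 2026.

\bibitem{SNL26}
H.~Song, T.~Nguyen and Y.-S.~Lin.
A few good choices.
In \emph{Proceedings of SODA}, 2026. arXiv:2506.22133.

\bibitem{Spe94}
J.~Spencer.
\emph{Ten Lectures on the Probabilistic Method}.
Second edition, SIAM, 1994.

\end{thebibliography}

\end{document}
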